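\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{An elementary proof of the scaling limits at the spectral singularity\\ of Gaussian block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

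\begin{abstract}
Zero blocks in a Hermitian $K\times K$-block random matrix can make its density of states diverge at the origin. For Gaussian entries and $K=2,3$, Ebke and Kr\"uger found the limit of the expected resolvent trace on the scale of single eigenvalues at this singularity, using superbosonization and a higher order saddle-point expansion. We give a short proof of their theorem that needs neither anti-commuting variables nor saddle points. A Gaussian shift yields an exact formula for the expected ratio of two characteristic polynomials. The variables of the last block integrate out in closed form, and the limit then follows by dominated convergence. As a by-product we obtain the scaling limit of the ratio itself.
\end{abstract}

\noindent\textbf{Keywords and phrases:} variance profile; spectral singularity; ratio of characteristic polynomials; matching polynomial.

\noindent\textbf{Mathematics Subject Classification (2020):} Primary: 60B20; Secondary: 33C10, 33C60.

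\section{Introduction}

The local eigenvalue statistics of a large random matrix are expected to depend on little more than its symmetries and the shape of the limiting density near the point of observation. For Hermitian matrices with independent entries whose variances are all of the same order, this density is bounded, and its only singularities are square root edges and cubic root cusps \cite{AEK}. New shapes appear when whole blocks of the matrix vanish. Kr\"uger and Renfrew \cite{KR} showed that the density may then blow up at the origin like $|E|^{-(\ell-1)/(\ell+1)}$, with an integer $\ell$ that can be read off from the position of the zero blocks.

The microscopic behaviour at such a singularity was determined by Ebke and Kr\"uger \cite{EK} for Gaussian matrices with $K\times K$ blocks of size $N$ and $\ell=K\in\{2,3\}$. Their main theorem expresses the limit of the expected resolvent trace through Meijer $G$ and hypergeometric functions for $K=2$ and through Bessel functions for $K=3$. Its proof, the only one we know of, starts from a Grassmann integral and reduces it to $2K$ ordinary variables with the superbosonization formula of \cite{LSZ}. After rescaling, the action has curves of critical points, and a saddle-point expansion is carried out in the two or four transversal variables. A determinant in the integrand vanishes to leading order at the saddles, so the next order of the expansion is required.

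Here we reprove that theorem, for the same range of parameters, by elementary means. There are three simplifications. First, we compute a ratio of two determinants and differentiate only after taking the limit, so that the resolvent never enters the estimates. Second, the finite-$N$ formula comes from a shift of the Gaussian matrix and the Leibniz expansion, which replace the supersymmetric formalism. Third, the last diagonal block is zero, so the action is \emph{linear} in the variables of that block. Integrating them exactly produces the cancellation in the determinant already at finite $N$. The only limits left to take are $(1+x/N)^N\to\ee^x$ and, for $K=3$, a law of large numbers.

Several ingredients have earlier sources. Our finite-$N$ formula is a two-parameter version of \cite[Lemma~2.1]{EK}. The rescaling of the blocks, the limiting $v$- and $w$-integrals and their expression by special functions also come from \cite{EK}, although no result of that paper is used in the proofs. Generating the resolvent from a ratio of determinants is standard. For the GUE and the chiral GUE such ratios were computed by removing the Grassmann variables at an early stage in \cite{Fy,FS,BH}. That an expected characteristic polynomial is a sum over matchings goes back to Godsil and Gutman \cite{GG}.

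Section~\ref{sec:results} contains the model and the statements. The finite-$N$ formula is derived in Section~\ref{sec:finite} and its limit is taken in Section~\ref{sec:limit}. Section~\ref{sec:special} identifies the special functions.

\section{Main Results}\label{sec:results}

Let $S=(s_{ij})_{i,j=1}^K$ be symmetric with non-negative entries. Split $\{1,\dots,KN\}$ into $K$ consecutive blocks of size $N$, and let $i(\alpha)$ be the block that contains $\alpha$. As in \cite{EK}, $H=(h_{\alpha\beta})$ is a Hermitian $KN\times KN$ matrix whose entries on and above the diagonal are independent centred Gaussians with
\[
  \E|h_{\alpha\beta}|^2=\frac1N s_{i(\alpha)i(\beta)},\qquad\text{and}\qquad \E h_{\alpha\beta}^2=0\quad\text{for }\alpha\neq\beta .
\]
For a scale $\eta>0$ and $p,q\in\C$ with $\Re p>0$ we set
\[
  Z_N(p,q):=\E\,\frac{\det(\eta q+\ii H)}{\det(\eta p+\ii H)} .
\]
This is a polynomial in $q$. For $\Im\zeta>0$ and $p=-\ii\zeta$ we have $\eta p+\ii H=\ii(H-\eta\zeta)$, and therefore
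\begin{equation}\label{eq:resolvent}
  \eta\,\E\Tr\frac1{H-\eta\zeta}=\ii\,\partial_qZ_N(p,q)\big|_{q=p}.
\end{equation}

We begin with an exact formula for $Z_N$, valid for every $K$ and $S$. It involves the measure
\[
  \dd\mu(a,b):=a^{N-1}\,\dd a\;\frac{\dd b}{2\pi\ii\,b^{N+1}},
\]
where $a$ runs over $(0,\infty)$ and $b$ runs counter-clockwise over the unit circle. It also contains free parameters $\lambda_i$, which will be used to rescale the blocks.

\begin{lemma}\label{lem:finite}
For $\lambda_1,\dots,\lambda_K>0$ define $T=(t_{ij})$, $\eps_i$ and $V_p$ by
\[
  t_{ij}:=\frac{\lambda_i\lambda_js_{ij}}N,\qquad \eps_i:=\eta\lambda_i,\qquad
  V_p(a):=\frac12\sum_{i,j=1}^Kt_{ij}a_ia_j+p\sum_{i=1}^K\eps_ia_i .
\]
Then for all $N\ge1$, $\Re p>0$ and $q\in\C$,
\begin{equation}\label{eq:finite}
  Z_N(p,q)=\int\prod_{i=1}^K\dd\mu(a_i,b_i)\;\ee^{V_q(b)-V_p(a)}\det\big[N+T\diag(a_1b_1,\dots,a_Kb_K)\big].
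\end{equation}
\end{lemma}

The two singular profiles and their scales are
\begin{align}
  K=2:&\quad S=\begin{pmatrix}s_{11}&s_{12}\\ s_{12}&0\end{pmatrix},
  && s_{11},s_{12}>0,
  && \eta=\frac{s_{12}}{\sqrt{s_{11}}}\,N^{-3/2},\label{eq:S2}\\
  K=3:&\quad S=\begin{pmatrix}s_{11}&s_{12}&s_{13}\\ s_{12}&s_{22}&0\\ s_{13}&0&0\end{pmatrix},
  && s_{11}\ge0,\quad s_{12},s_{13},s_{22}>0,
  && \eta=\frac{s_{13}\sqrt{s_{22}}}{s_{12}}\,N^{-2}.\label{eq:S3}
\end{align}
We abbreviate the Meijer function $G^{3,0}_{0,3}$ and the hypergeometric function ${}_0F_2$ \cite[\S16.17, \S16.2]{DLMF} as
\begin{equation}\label{eq:GF}
  G(\nu_1,\nu_2,\nu_3\,|\,x):=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}\dd s\;x^{-s}\prod_{j=1}^3\Gamma(\nu_j+s),\qquad
  F(\nu_1,\nu_2\,|\,x):=\sum_{j\ge0}\frac{x^j}{j!\,(\nu_1)_j(\nu_2)_j}.
\end{equation}
In the integral $\nu_j\ge0$, $x\in\C\setminus(-\infty,0]$, and $c>0$ is arbitrary. All powers are taken with the principal branch. The result to be proved is the following.

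\begin{theorem}[{Ebke and Kr\"uger \cite[Theorem~2.2]{EK}}]\label{thm:main}
Let $\Im\zeta>0$. In the case \eqref{eq:S2}, with $x:=-\zeta^2/8$,
\begin{equation}\label{eq:main2}
\begin{split}
  \lim_{N\to\infty}\eta\,\E\Tr\frac1{H-\eta\zeta}=\ii\sqrt{\frac2\pi}\,\Big[
  &\tfrac12\,G\big(0,\tfrac12,\tfrac12\,\big|\,x\big)F\big(\tfrac12,1\,\big|\,x\big)
  +G\big(\tfrac12,1,\tfrac32\,\big|\,x\big)F\big(\tfrac32,2\,\big|\,x\big)\\
  &+G\big(\tfrac12,\tfrac12,1\,\big|\,x\big)F\big(1,\tfrac32\,\big|\,x\big)\Big].
\end{split}
\end{equation}
In the case \eqref{eq:S3}, with $y:=2\sqrt{-\ii\zeta}$ and the modified Bessel functions $I_\nu$ and $K_\nu$,
\begin{equation}\label{eq:main3}
  \lim_{N\to\infty}\eta\,\E\Tr\frac1{H-\eta\zeta}=2\ii\,\big[K_0(y)I_0(y)+K_1(y)I_1(y)\big].
\end{equation}
\end{theorem}

We deduce it from the limit of $Z_N$, which has the same form in both cases. Put $m:=2$ in the case \eqref{eq:S2} and $m:=1$ in the case \eqref{eq:S3}, and for $k\in\Z$ let
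\begin{equation}\label{eq:fg}
  f_k(p):=\int_0^\infty\frac{\dd v}{v}\;v^k\,\ee^{-v^m/m-p/v},\qquad
  g_k(q):=\oint_{|w|=1}\frac{\dd w}{2\pi\ii\,w}\;w^k\,\ee^{w^m/m+q/w}.
\end{equation}

\begin{theorem}\label{thm:ratio}
In the cases \eqref{eq:S2} and \eqref{eq:S3}, for $\Re p>0$ and $q\in\C$,
\[
  \lim_{N\to\infty}Z_N(p,q)=\sum_{k=0}^mf_k(p)\,g_{m-k}(q),\qquad
  \lim_{N\to\infty}\partial_qZ_N(p,q)=\sum_{k=0}^mf_k(p)\,g_{m-k-1}(q).
\]
\end{theorem}

\begin{remark}
For $K=3$ the first limit equals $2\sqrt q\,K_0(2\sqrt p)I_1(2\sqrt q)+2\sqrt p\,K_1(2\sqrt p)I_0(2\sqrt q)$, see Section~\ref{sec:special}. As a function of $\sqrt p$ and $\sqrt q$ this is the expression found for the chiral GUE in \cite{Fy}. At $q=p$ the trivial identity $Z_N(p,p)=1$ turns into the Wronskian relation for $I_0$ and $K_0$.
\end{remark}

\section{The Ratio of Determinants at Finite \texorpdfstring{$N$}{N}}\label{sec:finite}

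This section is devoted to Lemma~\ref{lem:finite}. Let $\Lambda$ be the diagonal matrix with entries $\sqrt{\lambda_{i(\alpha)}}$. The entries $\wt h_{\alpha\beta}$ of $\wt H:=\Lambda H\Lambda$ have variances $\sigma_{\alpha\beta}:=t_{i(\alpha)i(\beta)}$, and $D:=\eta\Lambda^2$ has diagonal entries $\eps_{i(\alpha)}$. We multiply both matrices in the definition of $Z_N$ by $\Lambda$ from the left and from the right. The Hermitian part of $pD+\ii\wt H$ is positive definite, so the reciprocal of its determinant is a Gaussian integral, and
\begin{equation}\label{eq:gauss}
  Z_N(p,q)=\E\,\frac{\det(qD+\ii\wt H)}{\det(pD+\ii\wt H)}
  =\int_{\C^{KN}}\frac{\dd\phi}{\pi^{KN}}\;\ee^{-p\,\phi^*D\phi}\;\E\Big[\ee^{-\ii\phi^*\wt H\phi}\det(qD+\ii\wt H)\Big].
\end{equation}
Fubini's theorem applies because $|\ee^{-\ii\phi^*\wt H\phi}|=1$. We now fix $\phi$ and write $a_i:=\sum_{\alpha:\,i(\alpha)=i}|\phi_\alpha|^2$.

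\subsection{Gaussian Shift}

The real Gaussian variable $\xi:=\phi^*\wt H\phi$ satisfies
\[
  \E\,\xi^2=\sum_{i,j}t_{ij}a_ia_j,\qquad M_{\alpha\beta}:=\E\big[\xi\,\wt h_{\alpha\beta}\big]=\sigma_{\alpha\beta}\,\phi_\alpha\overline{\phi_\beta}.
\]
For every polynomial $P$ in the matrix entries, $\E[\ee^{z\xi}P(\wt H)]=\ee^{z^2\E\xi^2/2}\,\E P(\wt H+zM)$. For real $z$ this follows by completing the square, and both sides are entire in $z$. With $z=-\ii$, the integrand of \eqref{eq:gauss} becomes
\begin{equation}\label{eq:shift}
  \ee^{-V_p(a)}\;\E\det(qD+\ii\wt H+M).
\end{equation}

\subsection{Expansion in Matchings}

Expand the determinant in \eqref{eq:shift} as a sum over permutations, and choose one of the three summands in each row. The entries of $\wt H$ are centred and independent up to symmetry. Hence a term has mean zero unless each of its factors $\ii\wt h_{\alpha\beta}$ has $\alpha\ne\beta$ and is accompanied by $\ii\wt h_{\beta\alpha}$. Such a pair forms a $2$-cycle of the permutation. Together with the sign of this cycle it contributes $-\E[\ii\wt h_{\alpha\beta}\,\ii\wt h_{\beta\alpha}]=\sigma_{\alpha\beta}$. The factors from $qD$ sit at fixed points. The permutation therefore preserves the set $U$ of rows in which $M$ was chosen, and
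\begin{equation}\label{eq:matchings}
  \E\det(qD+\ii\wt H+M)=\sum_{U\subset\{1,\dots,KN\}}\det(M_U)\;\omega(U^c).
\end{equation}
Here $M_U$ is the principal submatrix on $U$, with $\det(M_\emptyset)=1$. The number $\omega(U^c)$ is the total weight of all partitions of $U^c$ into singletons and pairs, where a singleton $\{\alpha\}$ carries the factor $q\eps_{i(\alpha)}$ and a pair $\{\alpha,\beta\}$ the factor $\sigma_{\alpha\beta}$. These factors are the first and second derivatives of the quadratic polynomial $V_q$ at $0$. Thus the product rule gives
\begin{equation}\label{eq:omega}
  \omega(U^c)=\Big(\prod_{\alpha\notin U}\frac{\partial}{\partial b_{i(\alpha)}}\Big)\,\ee^{V_q(b)}\Big|_{b=0}.
\end{equation}

\subsection{Summation over the Blocks}

We have $\det(M_U)=\det(\sigma_U)\prod_{\alpha\in U}|\phi_\alpha|^2$. If $U$ contains two indices from one block, then $\sigma_U$ has two equal rows and the term vanishes. We may therefore assume that $U$ consists of one index from each block in some set $J\subset\{1,\dots,K\}$. For fixed $J$, the minors $\det(M_U)$ add up to $\det(T_J)\prod_{i\in J}a_i$. In \eqref{eq:omega} there are $N-1$ derivatives in $b_i$ for $i\in J$ and $N$ derivatives for $i\notin J$, so by Cauchy's formula
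\[
  \omega(U^c)=\big((N-1)!\big)^K\,N^{K-|J|}\oint\prod_{i=1}^K\frac{\dd b_i}{2\pi\ii\,b_i^{N+1}}\;\ee^{V_q(b)}\prod_{i\in J}b_i .
\]
After inserting both expressions into \eqref{eq:matchings}, the sum over $J$ is an expansion in principal minors,
\[
  \sum_JN^{K-|J|}\det(T_J)\prod_{i\in J}a_ib_i=\det\big[N+T\diag(a_1b_1,\dots,a_Kb_K)\big].
\]
In particular \eqref{eq:shift} depends on $\phi$ only through $a$. Polar coordinates in each block turn $\pi^{-KN}\dd\phi$ into $\prod_i a_i^{N-1}\dd a_i/(N-1)!$. The factorials cancel and we obtain \eqref{eq:finite}.\qed

\section{The Limit \texorpdfstring{$N\to\infty$}{of Large N} at the Origin}\label{sec:limit}

We turn to Theorem~\ref{thm:ratio}. Fix $p$ with $\Re p>0$ and a radius $r>0$, and let $|q|\le r$ and $N\ge\max(3,2r)$. Constants $C$ depend only on $S$, $p$ and $r$. Since $t_{ij}\ge0$, the integral \eqref{eq:finite} converges absolutely and may be computed in any order.

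\subsection{Rescaling of the Blocks}

We choose $\lambda=(\sqrt{N/s_{11}},\,1/\eta)$ for $K=2$ and $\lambda=(\sqrt{s_{22}}/s_{12},\,N/\sqrt{s_{22}},\,1/\eta)$ for $K=3$. Then $\eps_K=1$, while $0<\eps_i\le C/N$ for $i<K$, and
\[
  T=\begin{pmatrix}1&N\\N&0\end{pmatrix}\qquad\text{or}\qquad
  T=\begin{pmatrix}\tau&1&N\\1&N&0\\N&0&0\end{pmatrix},\quad \tau:=\frac{s_{11}s_{22}}{s_{12}^2\,N},
\]
respectively. With $c_i:=a_ib_i$, the determinant in \eqref{eq:finite} is
\begin{equation}\label{eq:det}
  \det\big[N+T\diag(c_i)\big]=
  \begin{cases}
    N\big[N(1-c_1c_2)+c_1\big],&K=2,\\[3pt]
    N^2\big[\big(N(1-c_1c_3)+\tau c_1\big)(1+c_2)-c_1c_2/N\big],&K=3.
  \end{cases}
\end{equation}

\subsection{Integration over the Last Block}

Write $(v,w):=(a_1,b_1)$ and
\[
  A:=1+\frac p{Nv},\qquad B:=1+\frac q{Nw}.
\]
Note that $|A|\ge\Re A\ge1$ and $|B|\ge\frac12$. The variables $a_K$ and $b_K$ enter the exponent of \eqref{eq:finite} only through the linear expression $NwB\,b_K-NvA\,a_K$. A Gamma integral and a residue give, for $j\in\{0,1\}$,
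\[
  N\int\dd\mu(a_K,b_K)\;(c_1c_K)^j\,\ee^{NwBb_K-NvAa_K}
  =N(vw)^j\,\frac{(N+j-1)!}{(NvA)^{N+j}}\,\frac{(NwB)^{N-j}}{(N-j)!}
  =\Big(\frac{wB}{vA}\Big)^N\frac1{(AB)^j}.
\]
The factor $(w/v)^N$ cancels against $\dd\mu(v,w)$. The large term $N(1-c_1c_K)$ in \eqref{eq:det} is replaced by
\begin{equation}\label{eq:Delta}
  \Delta:=N\Big(1-\frac1{AB}\Big)=\frac p{vA}+\frac q{wAB},
\end{equation}
which stays bounded as $N\to\infty$. This identity takes the place of the higher order saddle-point expansion. We arrive at the exact formula
\begin{equation}\label{eq:exact}
  Z_N(p,q)=\int_0^\infty\frac{\dd v}v\oint_{|w|=1}\frac{\dd w}{2\pi\ii\,w}\;\Big(\frac BA\Big)^N\ee^{\eps_1(qw-pv)}\,R_N(v,w),
\end{equation}
in which
\begin{equation}\label{eq:R}
  R_N(v,w):=
  \begin{cases}
    \ee^{(w^2-v^2)/2}\,(\Delta+vw),&K=2,\\[3pt]
    \ee^{\tau(w^2-v^2)/2}\,\big[(\Delta+\tau vw)(L_0+L_1)-vwL_1/N\big],&K=3.
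  \end{cases}
\end{equation}
For $K=3$ the integrals over the middle block are collected in
\[
  L_j:=N\int\dd\mu(a_2,b_2)\;c_2^{\,j}\,\ee^{N(b_2^2-a_2^2)/2+w'b_2-v'a_2},\qquad v':=v+\eps_2p,\quad w':=w+\eps_2q .
\]

\subsection{The Middle Block for \texorpdfstring{$K=3$}{K = 3}}

\begin{lemma}\label{lem:middle}
For $v>0$ and $|w|=1$ we have $|L_0|+|L_1|\le C\min(1,v^{-2})$, and $L_0+L_1\to\ee^{w-v}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The numbers $\gamma_n:=(N/2)^{n/2}/\Gamma(\frac n2+1)$, $n\ge0$, satisfy
\[
  \ee^{Nb^2/2}=\sum_{n\text{ even}}\gamma_nb^n,\qquad
  \int_0^\infty\dd a\;a^{n-1}\ee^{-Na^2/2}=\frac1{n\gamma_n}\quad(n\ge1),\qquad
  \frac{\gamma_{n-2}}{\gamma_n}=\frac nN\quad(n\ge2).
\]
Let $\chi>0$ be a random variable with density $N\gamma_Na^{N-1}\ee^{-Na^2/2}$. Then, for $j\in\{0,1\}$,
\begin{equation}\label{eq:L}
  L_j=\E\big[\chi^j\ee^{-v'\chi}\big]\sum_{\substack{0\le k\le N-j\\ N-j-k\text{ even}}}\frac{\gamma_{N-j-k}}{\gamma_N}\,\frac{(w')^k}{k!}.
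\end{equation}
The variable $\chi^2$ is distributed as the average of the squares of $N$ independent standard Gaussians. Hence $\E\chi^2=1$ and $\E(\chi-1)^2\le\E(\chi^2-1)^2=2/N$, so both expectations in \eqref{eq:L} tend to $\ee^{-v}$. They are bounded by $\min(1,3v^{-2})$, because $|\ee^{-v'\chi}|\le\min(1,(v\chi)^{-2})$ and $\E\chi^{-2}=N/(N-2)\le3$.

Next, $\gamma_N/\gamma_{N-1}=\E\chi\to1$. By the recursion for $\gamma_n$, the ratios $\gamma_{N-k}/\gamma_N$ are therefore bounded uniformly in $N$ and $0\le k\le N$, and they tend to $1$ for each fixed $k$. So both sums in \eqref{eq:L} are bounded. Every $k\in\{0,\dots,N\}$ occurs in exactly one of them, and hence their total tends to $\ee^w$.
\end{proof}

\subsection{Dominated Convergence}

We have $|B|^N\le\ee^r$ and $|\ee^{\eps_1(qw-pv)}|\le C$. The binomial theorem gives
\[
  |A|^N\ge\Big(1+\frac{\Re p}{Nv}\Big)^N\ge1+\frac{(\Re p)^2}{4v^2}.
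\]
By \eqref{eq:Delta}, $|\Delta|\le C(1+1/v)$. Thus $|R_N|\le C/v$ for all $v>0$, by the Gaussian factor in \eqref{eq:R} if $K=2$ and by Lemma~\ref{lem:middle} if $K=3$. The integrand of \eqref{eq:exact}, including the factor $1/v$, is therefore bounded by $C/(1+v^2)$.

For fixed $v$ and $w$ we have $(B/A)^N\ee^{\eps_1(qw-pv)}\to\ee^{q/w-p/v}$ and
\[
  R_N(v,w)\to
  \begin{cases}
    \ee^{(w^2-v^2)/2}\,(p/v+q/w+vw),&K=2,\\[3pt]
    \ee^{w-v}\,(p/v+q/w),&K=3.
  \end{cases}
\]
By dominated convergence, with $f_k=f_k(p)$ and $g_k=g_k(q)$,
\[
  Z_N(p,q)\to pf_{-1}\,g_0+f_0\,qg_{-1}+
  \begin{cases}f_1g_1,&K=2,\\0,&K=3.\end{cases}
\]
The derivatives of the two exponentials in \eqref{eq:fg} integrate to zero with respect to $\dd v$ and $\dd w$. This says that $pf_{-1}=f_m$ and $qg_{-1}=g_m$, which proves the first limit in Theorem~\ref{thm:ratio}.

The bound on the integrand also shows that $|Z_N(p,q)|\le C$ for $|q|\le r$, and $r$ was arbitrary. By Cauchy's formula and bounded convergence, the $q$-derivatives converge to the derivative of the limit. Since $g_k'=g_{k-1}$, this is the second limit.\qed

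\section{Identification of the Special Functions}\label{sec:special}

To deduce Theorem~\ref{thm:main} from \eqref{eq:resolvent} and Theorem~\ref{thm:ratio}, it remains to evaluate $\ii\sum_{k=0}^mf_kg_{m-k-1}$ at $q=p=-\ii\zeta$. Taking the residue in \eqref{eq:fg} gives
\begin{equation}\label{eq:gseries}
  g_k(p)=\sum_{j\ge0}\frac{p^{mj+k}}{m^j\,j!\,(mj+k)!}\quad(k\ge0),\qquad g_{-1}=g_0'.
\end{equation}

\subsection{Two Blocks}

Here $m=2$ and $x=p^2/8$, and $p=\sqrt{8x}$ because $\Re p>0$. With $(2j)!=4^j(\frac12)_j(1)_j$ and $(2j+1)!=4^j(1)_j(\frac32)_j$, formula \eqref{eq:gseries} reads
\[
  g_0=F\big(\tfrac12,1\,\big|\,x\big),\qquad
  g_{-1}=\sqrt{2x}\;F\big(\tfrac32,2\,\big|\,x\big),\qquad
  g_1=\sqrt{8x}\;F\big(1,\tfrac32\,\big|\,x\big).
\]
For $k\ge0$ we insert the Mellin representation $\ee^{-p/v}=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\dd s\;2\Gamma(2s)(v/p)^{2s}$ into $f_k$. The double integral converges absolutely since $|\arg p|<\pi/2$. The $v$-integral equals $2^{k/2+s-1}\Gamma(\frac k2+s)$, and $2\Gamma(2s)=\pi^{-1/2}4^s\Gamma(s)\Gamma(\frac12+s)$ by the duplication formula. Hence
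\[
  f_k=\frac{2^{k/2-1}}{\sqrt\pi}\;G\big(0,\tfrac12,\tfrac k2\,\big|\,x\big).
\]
By \eqref{eq:GF}, $G$ is symmetric in its three parameters, and multiplication by $\sqrt x$ raises each of them by $\frac12$. So $\ii f_1g_0$, $\ii f_2g_{-1}$ and $\ii f_0g_1$ are, in this order, the three terms on the right of \eqref{eq:main2}.

\subsection{Three Blocks}

Here $m=1$ and $y=2\sqrt p$. The series \eqref{eq:gseries} gives $g_0=I_0(y)$ and $g_{-1}=p^{-1/2}I_1(y)$ \cite[(10.25.2)]{DLMF}. The integral representation \cite[(10.32.10)]{DLMF}, valid for $|\arg y|<\pi/4$, says that $f_k=2p^{k/2}K_k(y)$. Thus
\[
  \ii\,(f_0g_0+f_1g_{-1})=2\ii\,\big[K_0(y)I_0(y)+K_1(y)I_1(y)\big],
\]
which is \eqref{eq:main3}. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
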